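\documentclass[prx,twocolumn,amsmath,amssymb,floatfix,nofootinbib,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ND}{\mathcal{N}}

\begin{document}

\title{Exact devil's staircases and stable quantum crystals in two-species Rydberg arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-species Rydberg arrays can combine repulsion within each species with attraction between the species. Numerical work on the alternating chain has found a period-4 crystal, a period-6 crystal and an order-disorder mixture phase. We solve the classical ground-state problem of this chain along the whole detuning axis, without truncating the van der Waals interaction, in three explicit regions of couplings. These include the Rb--Cs and $^{85}$Rb--$^{87}$Rb parameters studied earlier. The phase diagram is a succession of complete devil's staircases, with one crystal, up to symmetry, at every rational excitation density. The crystals consist of spontaneously polarized dimers, of trimers, or of one species ordering on a frozen background of the other. The known phases are individual steps, and we give the edges of every step exactly. We then prove that each step is a gapped quantum phase with long-range order under a sufficiently weak Rabi drive, again with the full $1/r^6$ tail. The number of distinct quantum phases therefore grows without bound as the drive is reduced.
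\end{abstract}

\maketitle

\section{Introduction}

Neutral atoms in optical tweezers, coupled through their Rydberg states, realize quantum spin models with adjustable geometry and interactions \cite{Browaeys,Bernien}. For a chain of one species the ground states are well understood. The repulsion is convex, so without a drive the excitations are spread as evenly as the lattice allows \cite{Hubbard,Pokrovsky}, and their density follows a complete devil's staircase \cite{Bak}. A drive melts these crystals into floating and disordered phases \cite{Weimer,Rader}.

Arrays of two species are now available \cite{Sheng,Singh,Anand}, and an attractive interspecies interaction has been measured \cite{Chen}. Liu \emph{et al.} \cite{Liu} studied the alternating chain in which this attraction competes with intraspecies repulsion. Using the density matrix renormalization group (DMRG), with interactions cut off at eight spacings, they found the crystals $\ket{1100\cdots}$ and $\ket{111000\cdots}$, a period-10 crystal, a floating phase, and a mixture phase in which only one species orders. They computed the classical phase diagram at zero detuning and left its completion open. Later numerical studies have treated a ladder \cite{Ladder} and the dynamics of other species patterns \cite{Soto}.

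The closest analytical results concern different models. Staircases of dimers and larger clusters occur in one-species gases whose potential is convex beyond a short distance \cite{Miekisz,Lan1,Lan2}. Gases in which every site can host either of two components were studied in Ref.~\cite{Levi}. In the alternating chain the potential changes sign at every step, out to infinity, and a dimer has two orientations that interact differently. On the quantum side, the standard contour expansions \cite{BKU,DFF} assume short-range interactions. Stability theorems for frustration-free Hamiltonians allow power-law perturbations when the ground states are locally indistinguishable \cite{MZ}, or broken lattice symmetries when the interactions decay rapidly \cite{NSY}. Here we need a power law and a broken lattice symmetry together.

In this paper we determine the classical phase diagram for all detunings and prove that every one of its commensurate crystals survives a weak drive. The main new ingredient is an exact decomposition of the dimer energy into two convex lattice gases and a ferromagnetic coupling of the orientations. Together with estimates that reduce arbitrary configurations to dimers, trimers or a frozen sublattice, it gives a positive energy cost for every defect. We then adapt the spectral-flow method of Refs.~\cite{BHM,MZ,NSY} to the van der Waals tail. All results are analytical, and the proofs are given in the appendices.

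\section{Model and Parameter Setup}

We place A atoms on the even sites and B atoms on the odd sites of a ring of $N$ sites with spacing $d$. Cell $j$ consists of the sites $2j$ and $2j+1$. With $\hbar=1$, the Hamiltonian of Ref.~\cite{Liu} is
\begin{align}
H&=E+\sum_{x=1}^N\frac{\Omega_x}{2}\sigma^x_x,\qquad E=\sum_{x=1}^N h_x,\label{H}\\
h_x&=-\Delta n_x+\sum_{r=1}^{\infty}\frac{C_6^{s(x)s(x+r)}}{(rd)^6}\,n_xn_{x+r}.
\end{align}
Here $n_x\in\{0,1\}$ is the Rydberg occupation, $s(x)$ is the species, and $\Omega_x=\Omega_{s(x)}$. Site indices are taken modulo $N$, so $E(n)$ is the energy per period of an infinite periodic configuration. The \emph{lattice symmetries} are generated by $x\to x+2$ and $x\to-x$.

We write
\begin{equation}
a=\frac{C_6^{AA}}{(2d)^6},\quad b=\frac{C_6^{BB}}{(2d)^6},\quad u=-\frac{C_6^{AB}}{d^6}>0,
\end{equation}
and call A the species with the stronger repulsion, so that $a\ge b>0$. In units of $u$, the three regions that we solve are
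\begin{align}
\text{I:}\quad& b>0.55+0.05a,\quad a>1.03b+0.52,\nonumber\\
&a+b<20;\nonumber\\
\text{II:}\quad& b>0.55+0.05a,\quad 1.05a<b+0.48;\nonumber\\
\text{III:}\quad& b<0.19,\quad 2<a<38.\label{regions}
\end{align}
In units of $\mathrm{GHz}\,\mu\mathrm{m}^6/d^6$, the Rb--Cs chain of Ref.~\cite{Liu} has $(a,b,u)=(198.38,117.77,131.93)$ and lies in region I. The $^{85}$Rb--$^{87}$Rb chain has $(65.024,0.388,2.16)$ and lies in region III; here our species labels are opposite to those of Ref.~\cite{Liu}. Region II contains couplings with $a=b$.

We will use the constants
\begin{align}
\zeta&=\zeta(6)\approx1.017343,&\lambda&=\tfrac{63}{64}\zeta\approx1.001447,\nonumber\\
\eta&=\tfrac{15}{16}\zeta(5)\approx0.972120,&\tau&\approx0.004209.
\end{align}
Thus $\lambda=\sum_{r\ \mathrm{odd}}r^{-6}$. The last constant is $\tau=2\lambda-1-\beta(6)$, where $\beta$ is the Dirichlet beta function.

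\section{Ground state phase diagram}

\subsection{Classical limit}

\begin{table*}
\caption{\label{families}The crystals at $\rho=p/q$, with their excitation density $\bar n$ and number of ground states $|\G|$. At $\rho=0$ there is a single state. The configuration column lists all excited atoms.}
\begin{ruledtabular}
\begin{tabular}{cclccc}
Family & $\rho$ & Configuration & Condition on $\Delta$ & $\bar n$ & $|\G|$\\
\hline
$\mathsf D_\rho$ & $[0,\frac12]$ & A in $S(\rho)$; dimers, all AB or all BA & $2\Delta+u\in I_{w_2}(\rho)$ & $\rho$ & $2q$\\
$\bar{\mathsf D}_\rho$ & $[0,\frac12]$ & $\mathsf D_\rho$ with $0\leftrightarrow1$ & $2(a+b)\zeta-4u\lambda+u-2\Delta\in I_{w_2}(\rho)$ & $1-\rho$ & $2q$\\
$\mathsf T_\rho$ & $[0,\frac12]$ & A in $S(\rho)$; trimers BAB & $3\Delta+2u-b\in I_{w_3}(\rho)$ & $3\rho/2$ & $q$\\
$\mathsf B_\rho$ & $[\frac12,1]$ & A in $S(\frac12)$; B in $S(\rho)$ & $\Delta+u\lambda\in b\,I_f(\rho)$ & $(1+2\rho)/4$ & $2q$\\
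$\mathsf A_\rho$ & $[\frac12,1]$ & A in $S(\rho)$; every B & $\Delta+2u\lambda\in a\,I_f(\rho)$ & $(1+\rho)/2$ & $q$
\end{tabular}
\end{ruledtabular}
\end{table*}

For a reduced fraction $\rho=p/q$, let $S(\rho)$ be the set of the $q$ most homogeneous patterns on one sublattice. In such a pattern, cell $j$ is excited exactly when $(jp+\phi)\bmod q<p$, for some $\phi\in\mathbb Z_q$. Table~\ref{families} defines five families of two-species crystals in terms of these patterns.

Their stability intervals involve three potentials, written as functions of the distance $r$ in cells:
\begin{align}
f(r)&=r^{-6},\nonumber\\
w_2(r)&=(a+b)f(r)-uG(r),\label{potentials}\\
w_3(r)&=af(r)+b\,[f(r-1)+2f(r)+f(r+1)]\nonumber\\
&\quad-2uG(r),\nonumber
\end{align}
where $G(r)=(2r-1)^{-6}+(2r+1)^{-6}$. The formulas for $w_2$ and $w_3$ apply for $r\ge2$, and we set $w_2(1)=w_3(1)=+\infty$. For a potential $v$ with piecewise linear interpolation $\bar v$, define $I_v(\rho)=(\mu^v_-(\rho),\mu^v_+(\rho))$ by
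\begin{equation}
\mu^v_\pm(\rho)=\sum_{m=1}^\infty\big[\bar v(x)-x\,\bar v'(x\mp0)\big]_{x=m/\rho}.\label{mu}
\end{equation}
We set $I_v(0)=(-\infty,0)$, and $\mu_+^v=+\infty$ at the largest allowed density. In between, the interval has length
\begin{equation}
|I_v(p/q)|=\sum_{j\ge1}jq\,[v(jq-1)-2v(jq)+v(jq+1)].\label{width}
\end{equation}

Let $\G$ be one of the sets of crystals in Table~\ref{families}, and let $Q$ be their smallest even period. We call a site $x$ a \emph{defect} of a configuration $n$ if $n$ agrees with no $g\in\G$ on $[x-Q,x+Q]$, and we write $\ND(n)$ for the number of defects. The set $\G$ is \emph{rigid} at $\Delta$ if there is a $\gamma>0$ such that, for all large $N$ divisible by $Q$, its members have a common energy $E_0$ and
\begin{equation}
E(n)-E_0\ge\gamma\,\ND(n)\quad\text{for every }n.\label{peierls}
\end{equation}
This Peierls inequality implies that $\G$ is exactly the set of ground states.

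\begin{theorem}\label{classical}
Let $\Omega_A=\Omega_B=0$. As $\Delta$ increases from $-\infty$ to $+\infty$, the ground states run through
\begin{align*}
\mathrm{I:}\quad&\mathsf D_0\to\mathsf D_{1/2}=\mathsf B_{1/2}\to\mathsf B_1=\mathsf A_{1/2}\to\mathsf A_1,\\
\mathrm{II:}\quad&\mathsf D_0\to\mathsf D_{1/2}=\bar{\mathsf D}_{1/2}\to\bar{\mathsf D}_0,\\
\mathrm{III:}\quad&\mathsf T_0\to\mathsf T_{1/2}=\mathsf A_{1/2}\to\mathsf A_1,
\end{align*}
where each arrow passes through every intermediate rational $\rho$. Each set of crystals is a single orbit of the lattice symmetries and is rigid on the open interval in Table~\ref{families}. A crystal shared by two families takes its lower edge from the first and its upper edge from the second. These intervals cover the real line up to a set of measure zero.
\end{theorem}

The proof occupies Appendices~\ref{gas} and~\ref{construction}. In each region, every rational $\bar n\in[0,1]$ occurs exactly once. Since the ground-state density is monotone in $\Delta$, it is continuous, and the classical chain has no density jump.

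The states found in Ref.~\cite{Liu} are particular steps. The period-4 crystal is $\mathsf D_{1/2}$ and the period-6 crystal is $\mathsf T_{1/3}$. The period-10 crystal $\ket{1110111000\cdots}$ is $\mathsf T_{2/5}$. The half-ordered crystal $\ket{1110\cdots}$ is $\mathsf A_{1/2}$.

The dimer crystals differ qualitatively from those of a one-species gas. At $\rho=2/5$, the evenly spaced pattern $\ket{1100011000\cdots}$ minimizes both intraspecies energies. Nevertheless the ground state is $\ket{1100110000\cdots}$. The tail of the attraction forces all dimers to point the same way, so inversion symmetry is broken at every density $0<\rho\le1/2$.

The principal edges have closed forms. Equation~\eqref{mu} gives
\[
\mu_-^v(\tfrac12)=\sum_{k\ge1}[(2k+1)v(2k)-2k\,v(2k+1)].
\]
Collecting equal distances in this sum and in the analogous ones, we obtain
\begin{align}
\mu^f_\pm(\tfrac12)&=\zeta\pm\eta,\qquad \mu_-^f(1)=2\zeta,\nonumber\\
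\mu_-^{w_2}(\tfrac12)&=(a+b)(\zeta-\eta)-u\tau,\label{closed}\\
\mu_-^{w_3}(\tfrac12)&=a(\zeta-\eta)+b(4\zeta-1)-2u\tau.\nonumber
\end{align}
In region I, for example, the period-4 crystal occupies
\begin{equation}
\frac{(a+b)(\zeta-\eta)-u(1+\tau)}{2}<\Delta<b(\zeta+\eta)-u\lambda,
\end{equation}
and the half-ordered crystal occupies
\begin{equation}
2b\zeta-u\lambda<\Delta<a(\zeta+\eta)-2u\lambda.\label{mixture}
\end{equation}
In region II there is no half-ordered step. Table~\ref{edges} evaluates the edges for the two atomic realizations. The intervals quoted in Ref.~\cite{Liu} are $[-46.875,93.75]$ for the period-4 crystal and $[-1.23,0.04]$ for the period-6 crystal. The exact interval is wider in the first case and slightly narrower in the second.

\begin{table}
\caption{\label{edges}The classical phase diagram for the couplings of Ref.~\cite{Liu}, from Eqs.~\eqref{mu} and~\eqref{closed}. The detuning is in units of $\mathrm{GHz}\,\mu\mathrm{m}^6/d^6$. The chain is empty below the listed intervals and full above them.}
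\begin{ruledtabular}
\begin{tabular}{llc}
Atoms & Ground state & $\Delta$\\
\hline
Rb--Cs & staircase $\mathsf D$ & $(-65.97,-59.09)$\\
 & $\ket{1100\cdots}$ & $(-59.09,102.18)$\\
 & staircase $\mathsf B$ & $(102.18,107.50)$\\
 & $\ket{1110\cdots}$ & $(107.50,130.43)$\\
 & staircase $\mathsf A$ & $(130.43,139.40)$\\
\hline
Rb--Rb & staircase $\mathsf T$, $\rho<1/3$ & $(-1.311,-1.197)$\\
 & $\ket{111000\cdots}$ & $(-1.197,0.042)$\\
 & staircase $\mathsf T$, $\rho>1/3$ & $(0.042,0.060)$\\
 & $\ket{1110\cdots}$ & $(0.060,125.04)$\\
 & staircase $\mathsf A$ & $(125.04,127.98)$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Quantum Phase Diagram}

We now turn on the drive and write $\varepsilon=\max(|\Omega_A|,|\Omega_B|)$.

\begin{theorem}\label{quantum}
Let $\G$ be any set of crystals in Theorem~\ref{classical}, and let $\Delta$ range over a compact subset of its interval. There are constants $\varepsilon_0,\gamma,C>0$ such that the following hold for $\varepsilon\le\varepsilon_0$ and all large $N$ divisible by $Q$.

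(i) The $|\G|$ lowest levels of $H$ lie within $CN^{-1/2}$ of each other, and a gap of at least $\gamma/2$ separates them from the rest of the spectrum.

(ii) Their spectral subspace has an orthonormal basis $\{\psi_g\}_{g\in\G}$, which the lattice symmetries permute as they permute $\G$. Moreover $|\braket{\psi_g|n_x|\psi_g}-g_x|\le C\varepsilon$ for all $x$.

(iii) In every normalized state $\sum_gc_g\psi_g$, and for all $x$ and $y$,
\begin{equation}
\Big|\braket{n_xn_y}-\sum_g|c_g|^2g_xg_y\Big|\le C\varepsilon.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{stability}. The bound in (iii) is independent of the distance, so the Bragg peaks of the classical crystal persist in the quantum ground state. Three consequences follow.

First, the quantum phase diagram contains infinitely many phases. Any finite collection of steps is stable at a common nonzero drive, and the degeneracies $|\G|$ are unbounded. In any bounded range of $\Delta$, the measure of the detunings outside these gapped phases tends to zero with $\varepsilon$.

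Second, the direct first-order lines between $\mathsf T_{1/3}$, $\mathsf T_{2/5}$ and $\mathsf T_{1/2}$ reported in Ref.~\cite{Liu} cannot extend to arbitrarily weak drive. The phases $\mathsf T_{3/8}$ and $\mathsf T_{3/7}$, among others, intervene. Equation~\eqref{width} suggests why they were not seen. A cutoff at eight spacings makes $w_3(r)$ vanish for $r\ge6$, so the width formula gives zero for $q\ge7$. The only remaining fraction between $1/3$ and $1/2$ is $2/5$.

Third, an order-disorder mixture phase exists in regions I and III. For $\G=\mathsf A_{1/2}$, each $\psi_g$ is invariant under translation by four sites and under reflection about an A site. These operations connect all B sites. The B density is therefore \emph{exactly} uniform, while the A density alternates between $O(\varepsilon)$ and $1-O(\varepsilon)$. For Rb--Cs, Eq.~\eqref{mixture} places this phase at $0.815<\Delta/u<0.989$ in the weak-drive limit. For comparison, the DMRG interval of Ref.~\cite{Liu} at $\Omega\approx0.21u$ is approximately $0.58<\Delta/u<0.93$.

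One further statement needs no smallness of $\Omega_B$. Let $\Omega_A=0$, let $N$ be divisible by four, and suppose that
\begin{equation}
0.05a+0.01u<\Delta<1.984a-2.01u.\label{window}
\end{equation}
The A occupations are then conserved, and the drive term is the same in every A sector. By Lemma~\ref{frozen}, the A pattern in every ground state belongs to $S(1/2)$. The B atoms are described exactly by the one-species Rydberg chain with spacing $2d$ and detuning $\Delta+u\lambda$. In this limit, the transition from the period-4 crystal to the mixture phase is the melting of the one-species period-2 crystal.

\section{Discussion and Outlook}

We have obtained the classical phase diagram of the alternating two-species chain for all detunings in three regions of couplings, and have shown that each of its commensurate crystals is a stable quantum phase. The period-4, period-6 and mixture phases thereby receive proofs and exact classical boundaries. They belong to infinite families, which include polarized dimer crystals at every rational density up to one half.

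The results have limits. The regions in Eq.~\eqref{regions} are sufficient conditions and do not cover all couplings. The threshold $\varepsilon_0$ depends on the step and is not explicit, so we do not prove that the phases extend to the drive strengths used in Ref.~\cite{Liu}. We also make no claim about the floating phase, the critical exponents or the scarred dynamics found there. The high-order steps are narrow, with widths of order $q^{-7}$, and experiments will resolve only the first few.

A natural next question is how the dimer crystals melt. A dimer can reverse its orientation at second order in the drive. Polarization and translational order might therefore disappear at separate transitions, which would give each dimer step its own mixture phase.

\appendix

\section{Rigidity and the convex lattice gas}\label{gas}

We use three elementary facts about Eq.~\eqref{peierls}.

\emph{(R1) Interpolation.} The difference $E(n)-E_0$ is affine in $\Delta$. If $\G$ is rigid at two detunings, it is therefore rigid between them with a uniform $\gamma$. Likewise, rigidity of the empty state extends to all smaller $\Delta$, and that of the full state to all larger $\Delta$.

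\emph{(R2) Reduction.} Suppose that every configuration outside a class $\mathcal R$ can be lowered in energy by at least a fixed $\delta>0$ by changing at most three sites. Then it suffices to prove Eq.~\eqref{peierls} on $\mathcal R$. Indeed, repeated moves end in $\mathcal R$, and each move changes $\ND$ by at most $3(2Q+1)$.

\emph{(R3) Forbidden words.} Suppose that $\G$ is the set of infinite configurations avoiding a finite list of words, where a word also specifies the species of its sites. By compactness, every defect lies within a fixed distance of a forbidden word. It therefore suffices to bound $E-E_0$ below by a positive multiple of the number of occurrences of these words.

The next lemma is the classical result of Refs.~\cite{Hubbard,Pokrovsky,Bak}, in the quantitative form that we need.

\begin{lemma}\label{convex}
Let $r_0\in\{1,2\}$. Let $v(r)=O(r^{-6})$ be strictly convex on the integers $r\ge r_0$ and infinite for $r<r_0$. Consider a gas on a ring of $L$ cells with pair potential $v$ and chemical potential $\mu$. For rational $0\le\rho\le1/r_0$ and $\mu\in I_v(\rho)$, the set $S(\rho)$ is rigid. These intervals cover the real line up to a null set.
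\end{lemma}

\begin{proof}
The potential is positive and decreasing, so the case $\rho=0$ is immediate. Let $\rho=p/q>0$. For each $m\ge1$, choose a supporting line of $\bar v$ at $m/\rho$ with slope $t_m$, and put
\[
d_m(r)=v(r)-\bar v(m/\rho)-t_m(r-m/\rho)\ge0.
\]
Since $\mu\in I_v(\rho)$, the slopes can be chosen so that $\mu=\sum_m[\bar v(m/\rho)-t_mm/\rho]$, with $t_p$ strictly between the two one-sided slopes at $q$.

Let there be $M\ge1$ particles at positions $x_k$, with $x_{k+M}=x_k+L$. Using $\sum_{k=1}^M(x_{k+m}-x_k)=mL$, the energy is
\begin{equation}
L\sum_{m\ge1}mt_m+\sum_{k=1}^M\sum_{m\ge1}d_m(x_{k+m}-x_k).\label{slack}
\end{equation}
Every $d_m$ vanishes on $Z_m=\{\lfloor m/\rho\rfloor,\lceil m/\rho\rceil\}$. The patterns in $S(\rho)$ are those with $x_k=\lfloor k/\rho+\varphi\rfloor$, so they have the energy $E_0=L\sum_mmt_m<0$. For $m\le p$, strict convexity gives $d_m(r)\ge\kappa\,\mathrm{dist}(r,Z_m)$ for some $\kappa>0$.

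Forbid a run of $q$ empty cells, and forbid a particle $k$ with $x_{k+m}-x_k\notin Z_m$ for some $m\le p$. Both conditions involve at most $q+1$ consecutive cells. The second term of Eq.~\eqref{slack} is at least a constant times the number of violations. The same is true of the excess energy $-E_0$ of the empty ring.

If there is no violation, then $y_k=x_k-k/\rho$ has period $p$, and any two of its values differ by less than one. Hence $x_k=\lfloor k/\rho+\max_ly_l\rfloor$, and (R3) gives rigidity.

Finally, each summand in Eq.~\eqref{mu} is a nondecreasing step function of $\rho$ that tends to zero as $\rho\to0$. The series converges uniformly for $\rho<1/r_0$. Its whole increase therefore consists of its jumps, which are the intervals $I_v(\rho)$.
\end{proof}

To check convexity below, note that for $x\ge2$
\begin{equation}
\frac{G''(x)}{f''(x)}\le4\left[2^{-8}+(2/3)^8\right]<\frac15.\label{Gconvex}
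\end{equation}
Thus $cf-c'G$ is strictly convex on $r\ge2$ whenever $c\ge c'/5>0$.

\section{Construction of the classical ground states}\label{construction}

We repeatedly use two bounds on the tails. The repulsion felt by an A atom is at most $2a\zeta<2.035a$, and similarly for B. The attraction felt by any atom from distances $r\ge3$ is at most $2u(\lambda-1)<0.003u$. Both bounds include the periodic images.

\subsection{Dimers}

Here we allow different detunings $\Delta_A$ and $\Delta_B$, and write $c_A=a$, $c_B=b$.

\begin{lemma}\label{dimers}
Let $a,b>u/2$, and suppose that $\Delta_s<-0.003u$ and $\Delta_s<c_s-1.003u$ for $s=A,B$. Then $\mathsf D_\rho$ is rigid whenever $\Delta_A+\Delta_B+u\in I_{w_2}(\rho)$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ consist of the configurations in which every cluster of excitations has length two and successive clusters are separated by at least two empty sites. Outside $\mathcal R$, one of the following moves applies.

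(a) Remove an excitation that has no excited nearest neighbor. The energy changes by at most $\Delta_s+0.003u<0$.

(b) Remove the end atom of a cluster of length at least three, or an atom bordering a gap of length one. This atom has at most one excited nearest neighbor and has an excited atom of its own species two sites away. The change is at most $\Delta_s+1.003u-c_s<0$.

(c) From the full ring, remove two adjacent excitations. The change is at most $\Delta_A+\Delta_B+3.006u-2a-2b<u-a-b<0$.

By (R2) we may work in $\mathcal R$. Each dimer contributes $-\mu=-(\Delta_A+\Delta_B+u)$. Define $w_s=c_sf-uG/2$ on $r\ge2$. These potentials are strictly convex by Eq.~\eqref{Gconvex}, and $w_A+w_B=w_2$.

Consider two dimers whose A atoms are $r_A$ cells apart and whose B atoms are $r_B$ cells apart. If their orientations agree, then $r_A=r_B=r\ge2$, and their interaction is $w_A(r)+w_B(r)$.

If their orientations differ, then $\{r_A,r_B\}=\{r,r+1\}$ with $r\ge2$, and both AB distances equal $2r+1$ sites. Their interaction is
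\begin{multline}
af(r_A)+bf(r_B)-2uf(2r+1)\\
=w_A(r_A)+w_B(r_B)+J(r),
\end{multline}
where
\begin{equation}
J(r)=\frac u2\,[f(2r-1)-2f(2r+1)+f(2r+3)]>0.
\end{equation}

Split $\mu=\mu_A+\mu_B$ with $\mu_s\in I_{w_s}(\rho)$. This is possible because Eq.~\eqref{mu} is linear in $v$. We obtain the identity
\begin{equation}
E=E^A_{w_A,\mu_A}+E^B_{w_B,\mu_B}+\sum_{\text{opposite pairs}}J(r),\label{decomposition}
\end{equation}
where the first two terms are the energies of Lemma~\ref{convex} on the two sublattices. The crystals $\mathsf D_\rho$ minimize all three terms simultaneously.

The case $\rho=0$ is immediate. For $\rho>0$, forbid the words excluded from $\mathcal R$ and the words of Lemma~\ref{convex} on each sublattice. Also forbid successive dimers of opposite orientation separated by fewer than $2q$ empty sites; longer gaps are already forbidden. Only $\mathsf D_\rho$ avoids all these words. Equation~\eqref{decomposition} charges a positive amount per occurrence, so (R3) applies.
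\end{proof}

\subsection{Trimers}

\begin{lemma}\label{trimers}
In region III, suppose that
\[
2.035b-u<\Delta\le\Delta_3:=(0.046a+4.07b-2u)/3.
\]
Then $\mathsf T_\rho$ is rigid whenever $3\Delta+2u-b\in I_{w_3}(\rho)$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ consist of the configurations in which excited A atoms are at least two cells apart, and a B atom is excited exactly when it has an excited A neighbor. We apply the first available move in the following list.

(a) Remove one of two A excitations in adjacent cells. The change is at most $\Delta_3+2.003u-a$. Since $b<0.19u$ and $a>2u$, this is below $1.6u-0.98a<0$.

(b) Excite an empty B atom next to an excited A atom. The change is at most $2.035b-u-\Delta<0$.

(c) If $\Delta<-0.003u$, remove a B excitation that has no excited A neighbor. The change is at most $\Delta+0.003u<0$.

(d) If $\Delta\ge-0.003u$ and three consecutive A atoms are empty, excite the middle one and any of its two B neighbors that are empty. The added AA repulsion is at most $2a(\zeta-1)$, and the added BB repulsion is at most $b(4\zeta-1)$. Two new nearest-neighbor bonds contribute $-2u$. The change is at most $0.035a+3.07b-1.991u<0$.

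(e) If $\Delta\ge-0.003u$ and no earlier move applies, successive A excitations are two or three cells apart. A B excitation with no excited A neighbor must then be at the center of a three-cell gap, and the two nearest B atoms are excited. Removing it changes the energy by at most
\[
\Delta_3+0.003u-2b=(0.046a-1.93b-1.991u)/3<0.
\]

A configuration admitting none of these moves belongs to $\mathcal R$. On $\mathcal R$, each trimer contributes $-(3\Delta+2u-b)$, and two trimers $r$ cells apart interact through $w_3(r)$. This potential is strictly convex on $r\ge2$ by Eq.~\eqref{Gconvex}. Lemma~\ref{convex}, (R2) and (R3) complete the proof.
\end{proof}

\subsection{Frozen sublattices}

\begin{lemma}\label{frozen}
Let $N$ be divisible by four. Let $m_{00}$ and $m_{11}$ count the adjacent cells whose A atoms are both empty and both excited, respectively. Let $n^0$ be obtained from $n$ by replacing its A pattern with a member of $S(1/2)$. Then
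\begin{multline}
E(n)-E(n^0)\ge\tfrac12(\Delta-0.05a-0.01u)\,m_{00}\\
+\tfrac12(1.984a-2.01u-\Delta)\,m_{11}.\label{frozenbound}
\end{multline}
Consequently, within the window~\eqref{window}, $\mathsf B_\rho$ is rigid whenever $\Delta+u\lambda\in bI_f(\rho)$.
\end{lemma}

\begin{proof}
Set $s_j=(-1)^j(2n_{2j}-1)$, and let $m_r$ count the cells $j$ with $s_j\ne s_{j+r}$. Then $m_1=m_{00}+m_{11}$ and $m_r\le rm_1$. Substituting $n_{2j}=[1+(-1)^js_j]/2$, the terms containing only A atoms contribute exactly
\[
\frac a2\sum_{r\ge1}(-1)^{r+1}\frac{m_r}{r^6}+\frac{a\zeta-\Delta}{2}(m_{11}-m_{00})
\]
to $E(n)-E(n^0)$.

For a B site $x$ and odd $r$, the configuration $n^0$ has $n^0_{x-r}+n^0_{x+r}=1$. The AB terms therefore contribute
\[
-u\sum_{x\ \mathrm{odd}}n_x\sum_{r\ \mathrm{odd}}\frac{n_{x-r}+n_{x+r}-1}{r^6}.
\]
The numerator is nonzero at exactly $m_r$ sites $x$, and for $r=1$ it is positive at $m_{11}$ sites. This contribution is thus at least $-um_{11}-um_1\sum_{r\ge3,\,\mathrm{odd}}r^{-5}$. Equation~\eqref{frozenbound} follows from $\sum_{r\ \mathrm{even}}r^{-5}<0.0325$ and $\sum_{r\ge3,\,\mathrm{odd}}r^{-5}<0.005$.

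In $n^0$, the B atoms form the gas of Lemma~\ref{convex} with $v=bf$ and $\mu=\Delta+u\lambda$. Adding its Peierls bound to Eq.~\eqref{frozenbound} and using (R3) proves the last assertion.
\end{proof}

\begin{lemma}\label{full}
Let $a>u$ and $\Delta>\max(2.035b,\,1.035a)-u$. Then $\mathsf A_\rho$ is rigid whenever $\Delta+2u\lambda\in aI_f(\rho)$.
\end{lemma}

\begin{proof}
Put $\delta=\Delta+u-2.035b>0$. Exciting an empty B atom that has an excited A neighbor lowers the energy by at least $\delta$.

Suppose that this move is unavailable and that a B site $x$ is empty. Then $x-1$ and $x+1$ are empty. If $x+2$ is excited, excite $x$ and $x+1$. The change is at most $-\delta+(1.035a-u-\Delta)<0$.

If $x+2$ is empty, then so is $x+3$, and we excite $x$, $x+1$ and $x+2$. The change is at most $-2\delta+0.035a-\Delta<0$.

By (R2) we may assume that every B atom is excited. The A atoms then form the gas of Lemma~\ref{convex} with $v=af$ and $\mu=\Delta+2u\lambda$.
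\end{proof}

\subsection{Proof of Theorem~\ref{classical}}

We check that each staircase, together with a part of each adjoining step, is covered by one of the lemmas. We use $\zeta-\eta<0.046$, $\zeta+\eta>1.989$ and $4\zeta-1<3.07$.

\emph{The staircase $\mathsf D$, regions I and II.} Put $\Delta_2=-u/2+0.023(a+b)$. By Eq.~\eqref{closed}, $2\Delta_2+u>\mu_-^{w_2}(1/2)$. Both regions have $a+b<20u$; in region II this follows from $0.05a<0.48u$. Hence $\Delta_2<-0.003u$. The inequality $b>0.55u+0.05a$ gives $\Delta_2<b-1.003u$. Lemma~\ref{dimers} therefore applies for all $\Delta\le\Delta_2$.

\emph{The staircase $\bar{\mathsf D}$, region II.} The substitution $n_x\to1-n_x$ preserves the pair interaction and replaces the detunings by $\Delta_s'=2c_s\zeta-2u\lambda-\Delta$. Whenever $\Delta'_A+\Delta'_B+u\le0.046(a+b)$, we have $\Delta_B'\le\Delta_2$ and
\[
\Delta_A'\le\Delta_2+\zeta(a-b)<-u/2+1.041a-0.994b.
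\]
The right side is below $-0.003u$ because $1.05a<b+0.48u$ and $b\le a$. It is below $a-1.003u$ because $b>0.55u+0.05a$. Lemma~\ref{dimers} thus applies to the holes.

\emph{The staircase $\mathsf T$, region III.} It begins at $\Delta=(b-2u)/3$, which exceeds $2.035b-u$ because $b<0.19u$. It ends below $\Delta_3$, since
\[
3\Delta_3+2u-b=0.046a+3.07b>\mu_-^{w_3}(1/2).
\]
Lemma~\ref{trimers} covers it.

\emph{The staircase $\mathsf B$, region I.} It occupies $[b(\zeta+\eta)-u\lambda,\ 2b\zeta-u\lambda]$. This lies strictly inside the window~\eqref{window}, since the defining inequalities of region I imply
\[
1.989b>0.05a+1.012u,\qquad 1.984a>2.035b+1.01u.
\]
Lemma~\ref{frozen} covers it.

\emph{The staircase $\mathsf A$, regions I and III.} It begins above $1.989a-2.003u$. In both regions $a>1.08u$ and $1.989a>2.035b+1.003u$. Lemma~\ref{full} therefore applies from below this edge to $+\infty$.

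Fact (R1) joins the two ends of each shared step and extends the empty step to $-\infty$. Completeness follows from Lemma~\ref{convex}.

It remains to check the symmetry statement. Translations act transitively on $S(\rho)$, and reflection reverses the orientation of a dimer. This settles every family except $\mathsf B_\rho$. There, translation by one cell exchanges the two A patterns. Translation by two cells fixes the A pattern and shifts the B phase $\phi$ by $\pm2p$, which reaches every $\phi$ if $q$ is odd. If $q$ is even, it reaches all phases of one parity. The reflection $x\to-x$ fixes the A pattern and sends $\phi$ to $2p-1-\phi$, which supplies the other parity. \hfill$\square$

\section{Stability under the Rabi drive}\label{stability}

We follow the strategy of Refs.~\cite{BHM,MZ,NSY}, using the spectral flow of Refs.~\cite{HW,BMNS} and the splitting of interaction ranges of Ref.~\cite{MKN}. We give the estimates in full because the tail decays only as a power. We set $u=1$ and assume $\varepsilon\le1$. Constants $C$ may depend on $\G$, the couplings and the compact range of $\Delta$, but not on $N$ or $\varepsilon$.

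\subsection{Propagation of local operators}

For an operator $O$ assigned to a site $x$, let $O^{[r]}$ be its normalized partial trace over the sites farther than $r$ from $x$, tensored with the identity. We call $O$ \emph{$(\alpha,M)$-local at $x$} if $\|O\|\le M$ and
\[
\|O-O^{[r]}\|\le M(1+r)^{-\alpha}\quad\text{for all }r\ge0.
\]
The partial trace is an average over unitaries outside the ball of radius $r$. Hence $\|O-O^{[r]}\|\le\sup_Y\|[O,Y]\|$, where $Y$ is supported outside that ball and $\|Y\|\le1$.

\begin{lemma}\label{propagation}
Let $0<\alpha'<\alpha-1$. Let $K(t)=\sum_yK_y(t)$, with each $K_y(t)$ Hermitian and $(\alpha,M)$-local at $y$. If $\dot O=i[K(t),O]$ and $O(0)$ is $(\alpha,1)$-local at $x$, then $O(t)$ is $(\alpha',C(1+|t|)^k)$-local at $x$. The constants $C$ and $k$ depend only on $\alpha$, $\alpha'$ and $M$.
\end{lemma}

\begin{proof}
It suffices to take $t\ge0$ and $r$ large. Write $K_y=\sum_{j\ge0}K_{y,j}$, with $K_{y,0}=K_y^{[1]}$ and $K_{y,j}=K_y^{[2^j]}-K_y^{[2^{j-1}]}$. Then $\|K_{y,j}\|\le C2^{-j\alpha}$. Since $\alpha>1$, the terms whose balls contain a given site have total norm at most a constant $\nu$.

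Put $\theta=(\alpha-1-\alpha')/\alpha$, and choose a power of two $\ell$ with $r^{1-\theta}/2<\ell\le r^{1-\theta}$. Let $K'$ be the sum of the terms with $2^j\le\ell$, and let $O'(t)$ be the evolution of $O(0)^{[r/2]}$ under $K'$. Define $R(z,t)=\sup_Y\|[O'(t),Y]\|$, with $Y$ outside the ball of radius $z$ about $x$ and $\|Y\|\le1$. We have $R\le2$, and $R(z,0)=0$ for $z\ge r/2$.

The terms of $K'$ lying entirely inside or entirely outside this ball generate a product unitary, which leaves $R$ unchanged. The other terms have total norm at most $2\nu$ and lie outside the ball of radius $z-2\ell$. In the interaction picture we therefore obtain, for $z\ge r/2$,
\[
R(z,t)\le4\nu\int_0^tR(z-2\ell,t')\,dt'.
\]
For $z\ge r$, iterating $m=\lfloor z/4\ell\rfloor$ times gives $R(z,t)\le2(4\nu t)^m/m!$. Thus $R(z,t)\le Ce^{-z/4\ell}$ whenever $t\le cr^\theta$, for a sufficiently small constant $c$.

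Duhamel's formula gives
\[
\|O(t)-O'(t)\|\le Cr^{-\alpha}+\int_0^t\|[K-K',O'(t')]\|\,dt'.
\]
The omitted terms that meet the ball of radius $r$ have total norm at most $\sum_{2^j>\ell}C(r+2^j)2^{-j\alpha}\le Cr\ell^{-\alpha}$. The remaining ones contribute at most $C\ell^{-\alpha}\sum_{z\ge r}R(z,t')\le C\ell^{1-\alpha}$ to the integrand. Since $r\ell^{-\alpha}\le Cr^{-\alpha'}$, we conclude that
\begin{align*}
\|O(t)-O(t)^{[r]}\|&\le2\|O(t)-O'(t)\|+R(r,t)\\
&\le C(1+t)r^{-\alpha'}.
\end{align*}
For $t>cr^\theta$, the trivial bound $2\le Ct^{\alpha'/\theta}r^{-\alpha'}$ suffices.
\end{proof}

\subsection{Spectral flow}

Let $v_x=\Omega_x\sigma_x^x/2$, $V=\sum_xv_x$ and $H_s=E+sV$ for $0\le s\le1$. By (R1), Eq.~\eqref{peierls} holds with a common $\gamma$, so the gap above the $|\G|$ lowest levels is at least $\gamma$ at $s=0$. Let $s_*$ be the largest value such that this gap is at least $\gamma/2$ on $[0,s_*]$. For $s\le s_*$, let $P_s$ project onto these levels.

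Choose a real, even Schwartz function $\varphi$ with integral one whose Fourier transform vanishes outside $(-\gamma/2,\gamma/2)$. Let $\chi$ be the odd function with $\chi(t)=\int_t^\infty\varphi$ for $t>0$. Define
\begin{align}
F_s(O)&=\int\varphi(t)\,e^{iH_st}Oe^{-iH_st}\,dt,\\
K_{s,y}&=\int\chi(t)\,e^{iH_st}v_ye^{-iH_st}\,dt.
\end{align}
Then $F_s(O)$ commutes with $P_s$, and $F_s(H_s)=H_s$.

Integration by parts gives $\int\chi(t)e^{i\omega t}dt=i/\omega$ for $|\omega|\ge\gamma/2$. Comparison with first-order perturbation theory shows that $K_s=\sum_yK_{s,y}$ satisfies $\partial_sP_s=i[K_s,P_s]$. The solution of $\partial_sU_s=iK_sU_s$, $U_0=1$, therefore obeys $P_s=U_sP_0U_s^\dagger$. It commutes with the lattice symmetries. We have
\begin{align}
U_s^\dagger H_sU_s&=E+\sum_xW_x,\nonumber\\
W_x&=U_s^\dagger F_s(h_x+sv_x)U_s-h_x,
\end{align}
and every $W_x$ commutes with $P_0$.

The operators $h_x+sv_x$ are $(5,C)$-local. Both $\varphi$ and $\chi$ decay faster than any power. By Lemma~\ref{propagation}, $F_s(h_x+sv_x)$ is $(7/2,C)$-local and $K_{s,y}$ is $(7/2,C\varepsilon)$-local. Applying the lemma again, to the flow $U_s$ run backwards from $s$ to $0$, shows that $W_x$ is $(2,C)$-local.

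Next, $\|[H_s,h_x]\|=s\|[V,h_x]\|\le C\varepsilon$, so $\|F_s(h_x)-h_x\|\le C\varepsilon$. Also $\|F_s(v_x)\|\le C\varepsilon$. Summing the tails of $K_{s,y}$ gives $\|[K_s,n_x]\|\le C\varepsilon$ and $\|[K_s,h_x]\|\le C\varepsilon$. Hence
\begin{equation}
\|U_s^\dagger n_xU_s-n_x\|\le C\varepsilon,\qquad\|W_x\|\le C\varepsilon.\label{small}
\end{equation}
Since $\min(\varepsilon,r^{-2})\le\varepsilon^{1/4}r^{-3/2}$, the operator $W_x$ is $(3/2,\omega)$-local with $\omega=C\varepsilon^{1/4}$.

\subsection{Bounding the perturbation by the defects}

For $r\ge Q$, let $\Pi^g_{x,r}$ project onto the configurations that agree with $g$ within distance $r$ of $x$, and put $\Pi_{x,r}=\sum_g\Pi^g_{x,r}$. Any $Q$ consecutive sites distinguish the crystals. A stretch without defects therefore belongs to a single crystal, and
\begin{equation}
\sum_x(1-\Pi_{x,r})\le(2r+1)\,\ND.\label{count}
\end{equation}
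Define $c_{x,g}=\braket{g|W_x|g}$ and $X_x=\sum_gc_{x,g}\Pi^g_{x,Q}$.

The sequence $c_{x,g}$ has period $Q$ in $x$ and is bounded by $\omega$. Its mean is $\bar c=N^{-1}\braket{g|U_s^\dagger H_sU_s-E|g}$. This does not depend on $g$, because $\G$ is a single symmetry orbit. On each defect-free stretch, the sum of $c_{x,g}-\bar c$ is thus at most $2Q\omega$ in absolute value. A configuration outside $\G$ has at most $\ND$ such stretches, and on $\G$ the sum over the ring vanishes. It follows that
\begin{equation}
\pm\Big(\sum_xX_x-\bar cN\Big)\le C\omega\,\ND.\label{diagonal}
\end{equation}

Now put $W_x'=W_x-X_x$. For large $N$, distinct crystals differ outside the ball of radius $N/4$ about $x$. Hence $|\braket{g'|W_x|g}|\le C\omega N^{-3/2}$ for $g'\ne g$. Since $W_x$ commutes with $P_0$, this gives $\|W_x'\ket g\|\le C\omega N^{-3/2}$.

The operator $Y=W_x^{[r]}-X_x$ is supported in the ball of radius $r$, so $\|Y\Pi^g_{x,r}\|=\|Y\ket g\|$. Using $\|Y-W'_x\|\le\omega r^{-3/2}$ twice, we obtain
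\begin{equation}
\|W_x'\Pi_{x,r}\|\le C\omega r^{-3/2},\qquad Q\le r\le N.\label{annihilate}
\end{equation}

Let $r_j=2^jQ$ for $0\le j\le j_*$, where $N/2\le r_{j_*}<N$. Then $\Pi_{x,r_{j_*}}=P_0$. Decompose a unit vector $\psi$ into the components
\[
\psi_{x,j}=(\Pi_{x,r_{j-1}}-\Pi_{x,r_j})\psi,\qquad\psi_{x,j_*+1}=P_0\psi,
\]
with the convention $\Pi_{x,r_{-1}}=1$. For $i\le j$, Eq.~\eqref{annihilate} and $\|W_x'\|\le2\omega$ give
\[
|\braket{\psi_{x,i}|W_x'|\psi_{x,j}}|\le C\omega\,2^{-3j/2}\|\psi_{x,i}\|\,\|\psi_{x,j}\|.
\]
By Eq.~\eqref{count}, $\sum_x\|\psi_{x,j}\|^2\le C2^j\braket{\ND}$ for $j\le j_*$. For $j=j_*+1$, the same sum is at most $N\le C2^{j_*}$.

Apply the Cauchy--Schwarz inequality to the sum over $x$. The terms with $i\le j\le j_*$ total at most $C\omega\braket{\ND}\sum_j2^{-j/2}$. Those with $j=j_*+1$ total at most $C\omega N^{-1/2}(1+\braket{\ND})$. Together with Eq.~\eqref{diagonal}, this proves
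\begin{equation}
\pm\Big(\sum_xW_x-\bar cN\Big)\le C\omega\,(\ND+N^{-1/2}).\label{relative}
\end{equation}

\subsection{Proof of Theorem~\ref{quantum}}

Combine Eqs.~\eqref{peierls} and~\eqref{relative}. The operator $\ND$ vanishes on the range of $P_0$ and is at least one on its complement. For $C\omega<\gamma$, the min-max principle places the $|\G|$ lowest eigenvalues of $H_s-E_0-\bar cN$ in $[-C\omega N^{-1/2},C\omega N^{-1/2}]$. All other eigenvalues are at least $\gamma-2C\omega$.

Choose $\varepsilon_0$ so that $3C\omega\le\gamma/4$. The gap at $s_*$ is then at least $3\gamma/4$. At fixed $N$ the gap is continuous in $s$, so $s_*=1$. This proves (i).

Set $\psi_g=U_1\ket g$. The symmetry of $U_1$ and Eq.~\eqref{small} give (ii). Equation~\eqref{small} also gives $\|U_1^\dagger n_xn_yU_1-n_xn_y\|\le2C\varepsilon$. Since $n_xn_y$ is diagonal in the states $\ket g$, statement (iii) follows. \hfill$\square$

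\end{document}
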